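\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\z{{\mathbf z}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\uapp{u^\eps_{\rm app}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of multiphase geometric optics]{A short proof of
multiphase geometric optics for NLS and Davey--Stewartson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carles, Dumas and Sparber on
superpositions of high frequency waves in Schr\"odinger equations with
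a power nonlinearity and a non-local term of order zero. The exact and
the approximate solutions are obtained from one ordinary differential
equation, depending on a parameter $\eps\in[0,1]$, and the error
estimate reduces to a scalar inequality for its kernel. The argument
also gives the rate $\cO(\eps)$ for the Davey--Stewartson system, and a
brief derivation of norm inflation with infinite loss of regularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Several models of wave propagation have the form
\begin{equation}\label{eq:gen}
 i\partial_t\psi+\frac12\Delta_\eta\psi
 =\lambda E\big(|\psi|^{2\nu}\big)\psi+\mu|\psi|^{2\nu}\psi,
 \qquad x\in\R^d,
\end{equation}
where $\lambda,\mu\in\R$, $\nu\ge1$ is an integer, and
$\Delta_\eta=\sum_{j=1}^d\eta_j\partial_{x_j}^2$ with $\eta_j=\pm1$.

\begin{assumption}\label{ass:E}
The operator $E$ is a Fourier multiplier,
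$\widehat{Eu}=\widehat K\,\widehat u$, whose symbol is homogeneous of
degree zero and continuous on $\R^d\setminus\{0\}$. We set
$\widehat K(0)=0$.
\end{assumption}

For $\lambda=0$, this is the \emph{nonlinear Schr\"odinger equation}
(NLS), elliptic or not. The elliptic-elliptic and hyperbolic-elliptic
\emph{Davey--Stewartson systems} \cite{Sulem} correspond to
\begin{equation}\label{eq:DS}
 d=2,\quad \nu=1,\quad (\eta_1,\eta_2)=(\pm1,1),\quad
 \widehat K(\xi)=\xi_1^2/|\xi|^2. \tag{DS}
\end{equation}
After a rotation which brings the dipole axis to the third coordinate
axis, the \emph{dipolar Gross--Pitaevskii equation} \cite{CMS08}
corresponds to
\begin{equation}\label{eq:DGP}
 d=3,\quad \nu=1,\quad \Delta_\eta=\Delta,\quad
 \widehat K(\xi)=c_*\big(3\xi_3^2/|\xi|^2-1\big),\quad c_*>0. \tag{DGP}
\end{equation}

Carles, Dumas and Sparber \cite{CDS12} determined how rapidly
oscillating waves interact in \eqref{eq:gen}, and deduced instability
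in Sobolev spaces of negative order. Our purpose is to prove their
approximation theorem by a shorter route. The proofs below use only
Young's inequality, the contraction principle and elementary calculus.

\subsection{Weakly nonlinear geometric optics}

Put
\[
 p=2\nu+1,\quad Q(\xi)=\frac12\sum_{j=1}^d\eta_j\xi_j^2,\quad
 m=\mu+\lambda\widehat K,\quad \cN(u)=\big(m(D)|u|^{2\nu}\big)u .
\]
Once divided by $\eps$, the semi-classical problem of \cite{CDS12} is
\begin{equation}\label{eq:semi}
 i\partial_tu^\eps=\eps Q(D)u^\eps+\cN(u^\eps),\qquad
 u^\eps(0,x)=\sum_{k\in\Phi_0}\alpha_k(x)e^{ik\cdot x/\eps}.
\end{equation}
We label amplitudes by their wave vectors, and set $\alpha_k=0$ for
$k\notin\Phi_0$.

\begin{assumption}\label{ass:sum}
We have $\Phi_0\subset\Z^d$ and
\[
 \sum_{k\in\Phi_0}\Big((1+|k|^2)\|\widehat{\alpha_k}\|_{L^1\cap L^2}
 +\|\widehat{\Delta\alpha_k}\|_{L^1\cap L^2}\Big)<\infty .
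\]
\end{assumption}

For $k\in\Z^d$, the set of \emph{resonances} $I_k$ consists of the
$(k_1,\dots,k_p)\in(\Z^d)^p$ such that
\[
 k_1-k_2+\dots+k_p=k,\qquad Q(k_1)-Q(k_2)+\dots+Q(k_p)=Q(k).
\]
Let $\Phi$ be the smallest set which contains $\Phi_0$ and contains $k$
whenever $I_k\cap\Phi^p\neq\emptyset$. It is built from $\Phi_0$ by
adding resonant vectors, one generation after another. Define the
symbols
\[
 m_0(\xi)=m(\xi),\qquad m_\ell(\xi)=m(\ell)\quad
 \text{for }\ell\in\Z^d\setminus\{0\}.
\]
The \emph{amplitude system} is, for $k\in\Phi$,
\begin{equation}\label{eq:amp}
 i\big(\partial_t+\nabla Q(k)\cdot\nabla\big)a_k
 =\sum_{I_k\cap\Phi^p}\Big(m_{k-k_p}(D)
 \big(a_{k_1}\overline a_{k_2}\cdots\overline a_{k_{p-1}}\big)\Big)a_{k_p},
 \quad a_k(0)=\alpha_k .
\end{equation}
Thus $E$ stays non-local when $k_p=k$, and is otherwise replaced by the
number $\widehat K(k-k_p)$. This is the system of \cite[\S2.3]{CDS12}.
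The error will be measured by
\begin{equation}\label{eq:omega}
 \omega(\eps)=\sup_{\ell\in\Z^d\setminus\{0\},\ h\in\R^d}
 \frac{|\widehat K(\ell+\eps h)-\widehat K(\ell)|}{1+|h|}.
\end{equation}

\begin{theorem}\label{theo:main}
Let $d,\nu\ge1$ and $\lambda,\mu\in\R$. Under Assumptions~\ref{ass:E}
and~\ref{ass:sum}, there are $T,C>0$ with the following properties.
The system \eqref{eq:amp} has a solution with
$a_k\in C([0,T];L^2\cap L^\infty)$. For every $\eps\in\,]0,1]$, the
problem \eqref{eq:semi} has a unique solution
$u^\eps\in C([0,T];L^2\cap L^\infty)$. The function
\[
 \uapp(t,x)=\sum_{k\in\Phi}a_k(t,x)\,e^{i(k\cdot x-tQ(k))/\eps}
\]
belongs to the same space, and
\begin{equation}\label{eq:error}
 \sup_{t\in[0,T]}\|u^\eps(t)-\uapp(t)\|_{L^2\cap L^\infty}
 \le C\big(\eps+|\lambda|\,\omega(\eps)\big).
\end{equation}
The right hand side tends to zero with $\eps$. It is $\cO(\eps)$ if
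$\lambda=0$, or if $\widehat K$ is Lipschitz on the unit sphere.
\end{theorem}

This contains \cite[Theorem~1.5]{CDS12} (we use the numbering of the
arXiv version). No rate is obtained there when $\lambda\ne0$, whereas
\eqref{eq:error} gives $\cO(\eps)$ for \eqref{eq:DS} and \eqref{eq:DGP}.

The proof in \cite{CDS12}, which extends that of \cite{CDS10},
constructs $u^\eps$ and $\uapp$ separately and inserts $\uapp$ into the
equation. This leaves three remainders, due to the non-local term, to
the non-resonant phases and to dispersion. Each has its own estimate.
The proof ends with a continuation argument in the Wiener algebra,
followed by a second stability estimate in $L^2$. Related results for
local nonlinearities, such as \cite{BC20,SL25}, are also set in the
Wiener algebra or in its variants. Our argument differs from
\cite{CDS12} in three ways:
\begin{enumerate}
\item Nothing is inserted into the equation. We treat the carrier
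frequency $k$ and the envelope frequency $\xi$ as independent
variables. Then $u^\eps$ is given \emph{exactly} by a differential
equation with a bounded kernel $c_\eps$, and \eqref{eq:amp} is the same
equation with a kernel $c_0$.
\item One contraction solves all these equations on a common time
interval, in a norm which controls both $L^2$ and $L^\infty$. The same
contraction gives the stability estimate, so no continuation argument
is needed.
\item There are no separate remainders. The whole high frequency
analysis is a bound on the number $\int_0^t(c_\eps-c_0)\,d\tau$, see
Lemma~\ref{lem:key}.
\end{enumerate}

\begin{remark}
The tools are classical, and only their arrangement is claimed here.
Profiles in Wiener algebras come from Joly, M\'etivier and Rauch
\cite{JMR94}, and filtering by the free group from Schochet
\cite{Sch94}. That solutions converge when the time integrals of the
vector fields do is the form of the averaging principle found in
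\cite{KK55}. The closest method is that of Babin and Figotin
\cite{BF08}. They work with Fourier transforms in $L^1$, approximate
the equation by a larger system with frequency cut-offs, and then
average it in time. Our larger system is exact and has no cut-off. The
two mechanisms behind Lemma~\ref{lem:key}, namely non-stationary phase
and the homogeneity of $\widehat K$, are those of \cite{CDS10,CDS12}.
\end{remark}

\subsection{Instability and norm inflation}

Norm inflation for NLS was introduced in \cite{CCT}. The same
differential equation yields its strong form, in which all Sobolev
norms become large.

\begin{theorem}\label{theo:infl}
Consider \eqref{eq:gen} with $d\ge2$, $\lambda=0$ and $\mu\ne0$, or
\eqref{eq:DS} with $\lambda+2\mu\ne0$, or \eqref{eq:DGP} with
$(\lambda,\mu)\ne(0,0)$. Let $s<-1/(2\nu+1)$. There are data
$\varphi_n\in\mathcal S(\R^d)$ and times $t_n\to0$ such that the
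corresponding solutions $\psi_n$ exist on $[0,t_n]$ and
\[
 \|\varphi_n\|_{H^s}\to0,\qquad
 \|\psi_n(t_n)\|_{H^\sigma}\to\infty\quad\text{for all }\sigma\in\R .
\]
\end{theorem}

Since $-1/(2\nu)<-1/(2\nu+1)$, this contains both
\cite[Theorems~1.10 and~1.12]{CDS12}. For \eqref{eq:DS} and
\eqref{eq:DGP}, the range obtained there is $s\le-1/2$, and ours is
$s<-1/3$. Bhimani and Carles \cite{BC20} remark that their method also
applies to Davey--Stewartson equations. We use the three waves of
\cite{CDS12}, and we let the first Picard iterate dominate, as in
\cite{BT06,IO15,Ki19}. Kishimoto \cite{Ki19} already recovered the NLS
case by this last method. Nothing is claimed for $s\ge-1/(2\nu+1)$.

\medskip

\textbf{Notation.} The Fourier transform is normalized by
$u(x)=\int e^{ix\cdot\xi}\widehat u(\xi)\,d\xi$, so that
$\widehat{uv}=\widehat u*\widehat v$. The norm of an intersection is
the sum of the norms. We set $M=\sup|m|$. The space $Y$ has the norm
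$\|u\|_Y=\|\widehat u\|_{L^1\cap L^2}$, and embeds into
$L^2\cap L^\infty$.

\section{Interaction of high frequency waves}

\subsection{The interaction kernels}

Let $G=\Z^d\times\R^d$, with the product of the counting and Lebesgue
measures. A point $z=(k,\xi)\in G$ stands for a plane wave of frequency
$k/\eps+\xi$. The linear part of \eqref{eq:semi} multiplies this wave
by $e^{-itq_\eps(z)}$, where
\begin{equation}\label{eq:q}
 q_\eps(z)=\eps Q\Big(\frac k\eps+\xi\Big)
 =\frac{Q(k)}{\eps}+\nabla Q(k)\cdot\xi+\eps Q(\xi).
\end{equation}
Given $\z=(z_1,\dots,z_p)\in G^p$, put $z_0=z_1-z_2+\dots+z_p$, write
$z_j=(k_j,\xi_j)$, and let $(\ell,h)=z_0-z_p$. The three terms of
\eqref{eq:q} give
\[
 \Omega=\sum_{j=0}^p(-1)^jQ(k_j),\qquad
 \beta=\sum_{j=0}^p(-1)^j\nabla Q(k_j)\cdot\xi_j,\qquad
 \gamma=\sum_{j=0}^p(-1)^jQ(\xi_j).
\]
Note that $2\Omega\in\Z$, and that $\Omega=0$ means
$(k_1,\dots,k_p)\in I_{k_0}$. Our kernels are
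\begin{align*}
 c_\eps(t,\z)&=m(\ell+\eps h)\,e^{it(\Omega/\eps+\beta+\eps\gamma)}
 \qquad(0<\eps\le1),\\
 c_0(t,\z)&={\mathbf 1}_{\Omega=0}\,m_\ell(h)\,e^{it\beta}.
\end{align*}
All of them are continuous in $t$ and bounded by $M$.

\subsection{Comparison of the kernels}

Let $w(z)=1+|k|+|\xi|$ and $W(\z)=w(z_1)\cdots w(z_p)$. Since
$w(z\pm z')\le w(z)w(z')$, we have $w(z_j)\le W$ for $0\le j\le p$, and
\begin{equation}\label{eq:W}
 1+|h|\le W,\qquad
 |\beta|+|\gamma|\le\frac12\sum_{j=0}^pw(z_j)^2\le pW^2 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $g_\eps(t,\z)=\int_0^t(c_\eps-c_0)(\tau,\z)\,d\tau$. For
$0<\eps\le1$ and $0\le t\le1$,
\[
 |g_\eps(t,\z)|\le\rho(\eps)\,W(\z)^2,\qquad
 \rho(\eps):=4pM\eps+|\lambda|\,\omega(\eps).
\]
\end{lemma}

\begin{proof}
If $\Omega\ne0$, then $c_0=0$ and $g_\eps=m(\ell+\eps h)A$, where
$A=\int_0^te^{i\tau\theta}d\tau$ and
$\theta=\Omega/\eps+\beta+\eps\gamma$. We have $|A|\le1$,
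$|\theta A|\le2$ and $|\Omega|\ge1/2$. Hence
\[
 \frac{|A|}{2\eps}\le\Big|\frac\Omega\eps A\Big|
 \le|\theta A|+|\beta+\eps\gamma|\le2+pW^2\le2pW^2 .
\]
If $\Omega=0$, then
$|c_\eps-c_0|\le|m(\ell+\eps h)-m_\ell(h)|+M\eps|\gamma|$. The first
term vanishes for $\ell=0$, by homogeneity. For $\ell\ne0$ it is at
most $|\lambda|\omega(\eps)W$, by \eqref{eq:omega} and \eqref{eq:W}.
The second term is at most $pM\eps W^2$.
\end{proof}

\begin{lemma}\label{lem:omega}
We have $\omega(\eps)\to0$ as $\eps\to0$. If $\widehat K$ is Lipschitz
on the unit sphere, then $\omega(\eps)=\cO(\eps)$.
\end{lemma}

\begin{proof}
As $|\ell|\ge1$, the unit vectors along $\ell$ and $\ell+\eps h$ differ
by at most $2\eps|h|$ when $\eps|h|<1$. For $|h|\le\eps^{-1/2}$, the
quotient in \eqref{eq:omega} is therefore uniformly small, by uniform
continuity on the sphere. For $|h|>\eps^{-1/2}$, it is at most
$2\sqrt\eps\sup|\widehat K|$. In the Lipschitz case the numerator is at
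most $C\eps|h|$, by the first sentence if $\eps|h|<1$ and by
boundedness otherwise.
\end{proof}

\section{Construction of the exact and approximate solutions}

\subsection{Analytical framework}

For $r\ge0$, let $X^r$ be the Banach space of functions on $G$ with
\[
 \|v\|_{X^r}=\sum_{k\in\Z^d}\|(w^rv)(k,\cdot)\|_{L^1\cap L^2}<\infty .
\]
Assumption~\ref{ass:sum} says that $f(k,\xi):=\widehat{\alpha_k}(\xi)$
belongs to $X^2$. To a bounded Borel function $c$ on $G^p$ we associate
the $\R$-multilinear map
\[
 N[c](v_1,\dots,v_p)(z_0)=\int_{G^{p-1}}c(\z)\,
 v_1(z_1)\overline{v_2(z_2)}\cdots v_p(z_p)\,dz_1\cdots dz_{p-1},
\]
where $z_p$ is determined by $z_0=z_1-z_2+\dots+z_p$. We write
$N[c](v)$ when all the arguments equal $v$. By Young's inequality,
$X^0$ is a Banach algebra for convolution on $G$. As $w(z_0)\le W$, it
follows that
\begin{align}
 \|N[c](v_1,\dots,v_p)\|_{X^r}&\le\sup|c|\;\prod_j\|v_j\|_{X^r},
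 \label{eq:N1}\\
 \|N[c](v_1,\dots,v_p)\|_{X^0}&\le\sup\frac{|c|}{W^2}\;
 \prod_j\|v_j\|_{X^2}. \label{eq:N2}
\end{align}
By dominated convergence, $t\mapsto N[c_\eps(t)](v_1,\dots,v_p)$ is
continuous in $X^r$ for fixed $v_j\in X^r$.

We return to physical space through the map
\[
 S_\eps v(x)=\int_Gv(z)\,e^{i(k/\eps+\xi)\cdot x}\,dz,
 \qquad\text{that is,}\qquad
 \widehat{S_\eps v}(\zeta)=\sum_kv\Big(k,\zeta-\frac k\eps\Big).
\]
It satisfies $\|S_\eps v\|_Y\le\|v\|_{X^0}$, and $S_\eps f$ is the
initial datum in \eqref{eq:semi}. With $U_\eps(t)=e^{-it\eps Q(D)}$, we
have $U_\eps(t)S_\eps v=S_\eps(e^{-itq_\eps}v)$, and
\begin{equation}\label{eq:lift}
 \cN\big(U_\eps(t)S_\eps v\big)=U_\eps(t)S_\eps N[c_\eps(t)](v),
 \qquad v\in X^0 .
\end{equation}
To see this, expand the left hand side as an absolutely convergent
integral over $G^p$. The product of the first $p-1$ waves has frequency
$\ell/\eps+h$, so $m(D)$ multiplies it by
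$m(\ell/\eps+h)=m(\ell+\eps h)$. The product of the $p$ time factors is
$e^{-itq_\eps(z_0)}e^{it(\Omega/\eps+\beta+\eps\gamma)}$, by
\eqref{eq:q}.

\subsection{Existence results}

For $0\le\eps\le1$, the value $\eps=0$ included, consider
\begin{equation}\label{eq:ode}
 i\partial_tv^\eps=N[c_\eps(t)](v^\eps),\qquad v^\eps(0)=f.
\end{equation}
Its solutions are the fixed points of
\[
 (\Psi_\eps v)(t)=f-i\int_0^tN[c_\eps(\tau)](v(\tau))\,d\tau .
\]
Fix $R\ge\|f\|_{X^2}$, and then $T\in\,]0,1]$ such that
\begin{equation}\label{eq:T}
 pMT(2R)^{p-1}\le\frac12 .
\end{equation}
Let $\cB$ be the closed ball of radius $2R$ about $0$ in
$C([0,T];X^2)$.

\begin{lemma}\label{lem:exist}
For $0\le\eps\le1$, the map $\Psi_\eps$ sends $\cB$ into itself. On
$\cB$ it is $\frac12$-Lipschitz for the norms of both $C([0,T];X^2)$
and $C([0,T];X^0)$. Its fixed point $v^\eps\in\cB$ belongs to
$C^1([0,T];X^2)$, and $\|\partial_tv^\eps(t)\|_{X^2}\le M(2R)^p$.
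\end{lemma}

\begin{proof}
By \eqref{eq:N1}, on the ball of radius $2R$ in $X^2$ the map
$N[c_\eps(t)]$ is bounded by $M(2R)^p$, and has Lipschitz constant at
most $pM(2R)^{p-1}$ in both norms. Now use \eqref{eq:T}, which also
gives $TM(2R)^p\le R$.
\end{proof}

\begin{lemma}\label{lem:exact}
For $0<\eps\le1$, the function $u^\eps(t)=U_\eps(t)S_\eps v^\eps(t)$ is
the unique solution of \eqref{eq:semi} in $C([0,T];L^2\cap L^\infty)$.
\end{lemma}

\begin{proof}
We have $u^\eps\in C([0,T];Y)$. Apply $U_\eps(t)S_\eps$ to
$v^\eps=\Psi_\eps v^\eps$ and use \eqref{eq:lift}: the result is
Duhamel's formula for \eqref{eq:semi}. If
$u\in C([0,T];L^2\cap L^\infty)$ is another solution, then
$\cN(u)\in C([0,T];L^2)$, so $u$ satisfies Duhamel's formula in $L^2$.
Write
\[
 \cN(u^\eps)-\cN(u)=\big(m(D)|u^\eps|^{2\nu}\big)(u^\eps-u)
 +\big(m(D)(|u^\eps|^{2\nu}-|u|^{2\nu})\big)u .
\]
Here $m(D)|u^\eps|^{2\nu}$ is bounded, because $u^\eps(t)\in Y$, and
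$m(D)$ is bounded on $L^2$. So the $L^2$ norm of this difference is at
most $C\|u^\eps-u\|_{L^2}$, and Gronwall's lemma gives $u=u^\eps$.
\end{proof}

\begin{lemma}\label{lem:app}
Define $\widehat{a_k}(t,\xi)=e^{-it\nabla Q(k)\cdot\xi}\,v^0(t,k,\xi)$.
Then $a_k\in C([0,T];Y)$, $a_k=0$ for $k\notin\Phi$, and
$(a_k)_{k\in\Phi}$ solves \eqref{eq:amp}. Moreover,
\begin{equation}\label{eq:uapp}
 \uapp(t)=U_\eps(t)S_\eps\big(e^{it\eps Q(\xi)}v^0(t)\big),
\end{equation}
and in particular $\uapp\in C([0,T];Y)$.
\end{lemma}

\begin{proof}
Since $c_0$ vanishes off the resonances, $\Psi_0$ preserves the
property of being supported in $\Phi\times\R^d$. Hence its fixed point
has this property. In \eqref{eq:ode} with $\eps=0$, substitute
$v^0=e^{it\nabla Q(k)\cdot\xi}\,\widehat{a_k}$. The exponentials cancel
against the factor $e^{it\beta}$ of $c_0$, and what remains is the
Fourier transform of \eqref{eq:amp}. Finally, \eqref{eq:uapp} follows
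from \eqref{eq:q}.
\end{proof}

\section{Justification of multiphase geometric optics}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In view of Lemmas~\ref{lem:omega}, \ref{lem:exact} and~\ref{lem:app},
only \eqref{eq:error} remains to be proved. Let $\|\cdot\|$ be the norm
of $C([0,T];X^0)$. Since
\[
 v^\eps-v^0=(\Psi_\eps v^\eps-\Psi_\eps v^0)+(\Psi_\eps v^0-\Psi_0v^0),
\]
Lemma~\ref{lem:exist} gives
$\|v^\eps-v^0\|\le2\|\Psi_\eps v^0-\Psi_0v^0\|$. We have
$c_\eps-c_0=\partial_tg_\eps$, $g_\eps(0)=0$ and
$v^0\in C^1([0,T];X^2)$, so an integration by parts yields
\begin{equation}\label{eq:ibp}
\begin{aligned}
 i(\Psi_\eps v^0-\Psi_0v^0)(t)&=N[g_\eps(t)](v^0(t))\\
 &\quad-\sum_{j=1}^p\int_0^t
 N[g_\eps(\tau)](v^0,\dots,\partial_\tau v^0,\dots,v^0)\,d\tau ,
\end{aligned}
\end{equation}
the derivative being in the $j$th place. By Lemma~\ref{lem:key},
\eqref{eq:N2} and \eqref{eq:T}, the $X^0$ norm of the right hand side
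is at most
\[
 \rho(\eps)\Big((2R)^p+pT(2R)^{p-1}M(2R)^p\Big)
 \le\frac32(2R)^p\rho(\eps).
\]
Thus $\|v^\eps-v^0\|\le3(2R)^p\rho(\eps)$. As $U_\eps(t)$ is an
isometry of $Y$ and $|e^{it\eps Q(\xi)}-1|\le\eps w^2/2$, we conclude
from Lemma~\ref{lem:exact} and \eqref{eq:uapp} that
\[
 \|u^\eps(t)-\uapp(t)\|_Y
 \le\|v^\eps(t)-e^{it\eps Q(\xi)}v^0(t)\|_{X^0}
 \le3(2R)^p\rho(\eps)+R\eps . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:long}
The inequality $w(z_0)^r\le p^r\sum_{j=1}^pw(z_j)^r$ gives
\[
 \|N[c_\eps(t)](v)\|_{X^r}\le p^{r+1}M\|v\|_{X^0}^{p-1}\|v\|_{X^r}.
\]
By Gronwall's lemma, a solution of \eqref{eq:ode} which starts in $X^r$
therefore stays in $X^r$ as long as it exists in $X^0$. This has two
consequences. First, $u^\eps(t)\in H^\infty$ if $f$ belongs to every
$X^r$. Second, for small $\eps$, \eqref{eq:error} holds on any interval
$[0,T_1]$ on which $v^0$ exists in $X^0$. Indeed, Lemma~\ref{lem:key}
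holds there with an extra factor $(1+T_1)^2$, so \eqref{eq:ibp} is
still $\cO(\rho(\eps))$ in $X^0$. Hence
$y(t)=\|v^\eps(t)-v^0(t)\|_{X^0}$ satisfies
$y(t)\le C\rho(\eps)+C\int_0^ty$ as long as $y\le1$. For small $\eps$,
this gives existence and $y\le C'\rho(\eps)$ on $[0,T_1]$.
\end{remark}

\section{Norm inflation}

\subsection{Creation of the zero mode}

Let $e_1,\dots,e_d$ be the canonical basis and let
$e\in\{e_2,\dots,e_d\}$. Take a nonzero even function $b\ge0$ in
$C_c^\infty(\{|\xi|<1\})$, and set
\[
 \Phi_0=\{e_1,\,e_1+e,\,e\},\qquad
 f(k,\xi)={\mathbf 1}_{\Phi_0}(k)\,b(\xi),\qquad
 F(t)=\int_0^tN[c_0(\tau)](f)\,d\tau .
\]
Let $R=\|f\|_{X^2}$ and let $T$ be as in \eqref{eq:T}.

\begin{lemma}\label{lem:zero}
In each case of Theorem~\ref{theo:infl}, one can choose $e$ and
$t_*\in\,]0,T]$ such that $F(t_*)(0,\cdot)\ne0$.
\end{lemma}

\begin{proof}
As $0\notin\Phi_0$, we have $F'(0)(0,\cdot)=\Lambda\,b*\dots*b$, with
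$p$ factors, where
\[
 \Lambda=\sum_{I_0\cap\Phi_0^p}m(-k_p).
\]
It suffices to arrange that $\Lambda\ne0$. Since
$Q(e_1+e)=Q(e_1)+Q(e)$, the set $I_0$ contains
$(e_1,e_1+e,e,e_1,\dots,e_1)$. So for $\lambda=0$, $\Lambda$ is a
positive multiple of $\mu$. For $\nu=1$, the only elements of
$I_0\cap\Phi_0^3$ are $(e_1,e_1+e,e)$ and $(e,e_1+e,e_1)$, hence
$\Lambda=m(-e_1)+m(-e)$. For \eqref{eq:DS}, this is $\lambda+2\mu$. For
\eqref{eq:DGP}, it is $2\mu-2c_*\lambda$ if $e=e_2$ and
$2\mu+c_*\lambda$ if $e=e_3$, and these do not both vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:infl}}

We have $\frac1{2\nu}-\frac1p=\frac1{2\nu p}$. So the condition
$s<-1/p$ allows us to pick $\kappa>0$ with
\begin{equation}\label{eq:kappa}
 s+\frac1{2\nu}<\kappa<\frac1{2\nu p}.
\end{equation}
Put $\eps=1/n$ and $\delta=n^{-\kappa}$. Let $v^\eps$ solve
\eqref{eq:ode} with datum $\delta f$, and let
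$u^\eps=U_\eps S_\eps v^\eps$. Lemma~\ref{lem:exist} applies on $[0,T]$
with $\delta R$ in place of $R$. It gives $v^\eps=\cO(\delta)$ and
$v^\eps-\delta f=\cO(\delta^p)$ in $X^0$. Inserting these bounds into
$v^\eps=\Psi_\eps v^\eps$, we find, in $X^0$,
\begin{align*}
 v^\eps(t_*)&=\delta f-i\delta^p\big(F(t_*)+N[g_\eps(t_*)](f)\big)
 +\cO(\delta^{2p-1})\\
 &=\delta f-i\delta^pF(t_*)+o(\delta^p),
\end{align*}
where the second line uses Lemmas~\ref{lem:key} and~\ref{lem:omega}.
Both $f$ and $F(t_*)$ are supported in $\{|\xi|\le p\}$. For $n>2p$,
only their components with $k=0$ contribute, through $S_\eps$, to the
frequencies $|\zeta|\le p$. Since $f(0,\cdot)=0$, we obtain
\[
 \|\widehat{u^\eps}(t_*)\|_{L^2(|\zeta|\le p)}
 =\delta^p\big(\|F(t_*)(0,\cdot)\|_{L^2}+o(1)\big).
\]

Now $\psi_n(t,x)=n^{1/(2\nu)}u^\eps(nt,x)$ solves \eqref{eq:gen} up to
the time $t_n=t_*/n$, and is smooth by Remark~\ref{rem:long}. Its datum
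$\varphi_n=n^{1/(2\nu)}\delta S_\eps f$ is a Schwartz function, with
Fourier transform supported in $\{|\zeta|\ge n-1\}$. Hence, for every
$\sigma\in\R$ and all large $n$,
\[
 \|\varphi_n\|_{H^s}\le Cn^{\frac1{2\nu}-\kappa+s},\qquad
 \|\psi_n(t_n)\|_{H^\sigma}\ge C_\sigma^{-1}n^{\frac1{2\nu}-p\kappa}.
\]
By \eqref{eq:kappa}, the first exponent is negative and the second is
positive. \qed

\end{document}
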